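\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}

\begin{document}

\title{An elementary construction of curves\\ without points of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every prime power $q$ and every $n>0$, some smooth,
projective, absolutely irreducible curve over $\F_q$ of genus at most $72q^n$
has no point of degree smaller than $n$. This is a theorem of Stirpe, with an
absolute constant in place of one depending on the characteristic. The proof
uses one Kummer extension and the pigeonhole principle.
\end{abstract}

\section{Introduction}

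Let $X$ be a curve of genus $g$ over $\F_q$. Here and below, curves are
smooth, projective and absolutely irreducible. By Weil's inequality,
$$\#X(\F_{q^d})\geq q^d+1-2gq^{d/2}.$$
So if $n\geq 2$ and all closed points of $X$ have degree at least $n$, then
$g>\frac12 q^{(n-1)/2}$. One would like to know how small the genus of such a
curve can be. The case $n=2$, that of curves without rational points, is
studied in \cite{HLT} for genus $3$ and $4$ and in \cite{BG,Po} for
hyperelliptic curves. For general $n$ and $q=p$ prime, Clark and Elkies
obtained genus $O_p(np^n)$ in unpublished work reported in \cite{HLT}. Stirpe
\cite{Sp} removed the factor $n$, reaching genus at most $C_pq^n$ for every
power $q$ of $p$. That proof, the only one we know of, counts ray class fields
by means of Artin reciprocity and an effective Chebotarev theorem, and adjusts
their degree with Farey fractions.

We give a short proof of Stirpe's theorem, which also shows that one can take
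$C_p=72$ for every $p$.

\begin{teo}\label{main}
Let $q$ be a prime power and $n$ a positive integer. Then there is a curve
over $\F_q$ of genus $g\leq 72q^n$ all of whose closed points have degree at
least $n$.
\end{teo}

The proof uses neither class field theory nor Weil's inequality. Its idea is
easiest to see when $q$ is odd. Consider a curve
$$z^M=-f_1(x)/f_2(x),$$
where $f_1\neq f_2$ are monic irreducible polynomials of the same degree $m$.
For a suitable power $M=O(qn)$ of $2$, every nonzero $M$-th power in
$\F_{q^d}$, $d<n$, has odd order. It is therefore enough that the right hand
side take values of even order on these fields. This can be ensured by making
$f_1$ and $f_2$ agree in a single sign at each of the $O(q^{n-1}/n)$ places of
$\F_q(x)$ of degree smaller than $n$. The pigeonhole principle gives such a
pair with $m=O(q^{n-1}/n)$, and the genus is less than $Mm=O(q^n)$. To treat
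all $q$ at once, we replace $-1$ by a root of unity in $\F_{q^2}$ and descend
the curve to $\F_q$.

Finding two irreducible polynomials with the same character values by the
pigeonhole principle is a known device for proving lower bounds for character
sums; see Stepanov \cite{Ste} and \"Ozbudak \cite{Oz}. Twisting by a constant
to remove rational points is also standard (see \cite[Lemma 2.1]{Po}). What we
add is that the number of pigeonholes per place need not grow with $M$. As in
\cite{Sp}, the factor $n$ is saved by counting places rather than geometric
points. There, for fixed $q$, the cover of the line has degree of order
$q^n/n$ and $O(n)$ branch points; here the two sizes are exchanged.

Section 2 fixes the parameters. In Section 3 we attach a curve to a suitable
rational function. In Section 4 we find this function and deduce Theorem
\ref{main}. The last section contains a small example.

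\section{Background and notation}

We identify curves with their function fields, and closed points with places.
We use two textbook facts.
\begin{itemize}
\item[(a)] A constant field extension of a function field over a finite field
preserves the genus. The residue field of a place of the extension is the
compositum of the new constant field and the residue field of the place below
it \cite[Theorem 3.6.3]{St}.
\item[(b)] Let $M$ be prime to $q$, and let $u\in\Fb(x)$ have $r\geq1$ zeros
and $r$ poles on the projective line, all simple. Then $Z^M-u$ is irreducible
over $\Fb(x)$. The extension it defines is totally and tamely ramified at
these $2r$ points and unramified elsewhere, so by the Hurwitz formula its
genus is $(M-1)(r-1)$ \cite[Proposition 3.7.3 and Corollary 3.7.4]{St}.
\end{itemize}

For $n=1$ the projective line satisfies Theorem \ref{main}, so from now on
$n\geq2$. Fix a prime $\ell$ dividing $q+1$, and introduce the following
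notation.
\begin{itemize}
\item $A\subset\Fb$ consists of one root of each monic irreducible polynomial
in $\F_q[x]$ of degree smaller than $n$, and $N=|A|$.
\item $M$ is the largest power of $\ell$ that divides one of the numbers
$q^{2d}-1$ with $1\leq d<n$.
\item $H$ is the subgroup of $\Fb^{\,*}$ formed by the elements of order prime
to $\ell$.
\end{itemize}
By the choice of $M$,
\begin{equation}\label{powers}
b^M\in H\qquad\text{for all } b\in\F_{q^{2d}}^*,\quad 1\leq d<n.
\end{equation}

\begin{lemma}\label{sizes}
We have $n\leq N\leq 6q^{n-1}/n$ and $M\leq 3qn$.
\end{lemma}

\begin{proof}
Let $a_d$ be the number of monic irreducible polynomials of degree $d$ over
$\F_q$. Then $a_1\geq2$ and $1\leq a_d\leq q^d/d$, so $N\geq n$. For
$d=n-j\geq1$ we have $n/d\leq j+1$. Hence
$$nN\leq\sum_{j=1}^{n-1}(j+1)q^{n-j}
\leq q^{n-1}\sum_{j\geq1}(j+1)2^{1-j}=6q^{n-1}.$$

Write $[k]$ for the largest power of $\ell$ dividing $k$. We have
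$q^2\equiv1\pmod\ell$, and $q^2\equiv1\pmod4$ if $\ell=2$. So the usual
formula for lifting the exponent applies and gives
$[q^{2d}-1]=[q^2-1][d]$. Since $\gcd(q-1,q+1)\leq2$, we have
$[q^2-1]\leq2(q+1)\leq3q$. Thus $M\leq3qn$.
\end{proof}

\section{Kummer extensions}

For $u\in\F_{q^2}(x)$, let $\bar u$ be obtained by raising the coefficients of
$u$ to the $q$-th power. Zeros and poles are counted over $\Fb$.

\begin{prop}\label{curve}
Let $u\in\F_{q^2}(x)$ have $r\geq1$ zeros and $r$ poles, all simple. Suppose
that $u\bar u=1$ and that
\begin{equation}\label{good}
u(a)\in\Fb^{\,*}\setminus H
\end{equation}
for all $a\in A\cup\{\infty\}$. Then there is a curve over $\F_q$ of genus
$(M-1)(r-1)$ without points of degree smaller than $n$.
\end{prop}

\begin{proof}
Let $L=\F_{q^2}(x,z)$, where $z^M=u$. By (a) and (b), $L$ has constant field
$\F_{q^2}$ and genus $(M-1)(r-1)$. Since $(1/z)^M=\bar u$, the conjugation of
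$\F_{q^2}(x)$ extends to an involution of $L$ sending $z$ to $1/z$. Let $K$ be
its fixed field. Then $x\in K$, the constant field of $K$ is
$K\cap\F_{q^2}=\F_q$, and $L=K\F_{q^2}$ because $[L:K]=2$. By (a), $K$ has the
same genus as $L$.

Whenever $u(a)$ is finite and nonzero, we have
$u(a^q)=1/\bar u(a^q)=u(a)^{-q}$, and this has the same order as $u(a)$. So
\eqref{good} extends to all conjugates of elements of $A$, that is, to all
$a\in\F_{q^d}$ with $d<n$.

Suppose that $K$ has a place of degree $d<n$, and let $P$ be a place of $L$
above it. By (a), we may embed the residue field of $P$ in $\F_{q^{2d}}$ over
$\F_{q^2}$. As $x\in K$, the value $a=x(P)$ lies in $\F_{q^d}\cup\{\infty\}$,
so it satisfies \eqref{good}. Hence $z$ is a unit at $P$, and its value
$b\in\F_{q^{2d}}^*$ satisfies $b^M=u(a)\notin H$. This contradicts
\eqref{powers}.
\end{proof}

\begin{remark}
Explicitly, $K=\F_q(x,y)$, where $z=(y-\theta)/(y-\theta^q)$ for any
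$\theta\in\F_{q^2}\setminus\F_q$. This twisted form of the $M$-th power map is
the one underlying R\'edei's rational functions \cite{Re}.
\end{remark}

\section{The bound for the genus}

It remains to find a function $u$ with few zeros and poles.

\begin{lemma}\label{box}
There is a function $u$ satisfying the hypotheses of Proposition \ref{curve}
with $r=4N$.
\end{lemma}

\begin{proof}
Fix $c\in\F_{q^2}^*$ of order $\ell$. Then $c\notin H$ and
$c\bar c=c^{q+1}=1$. Multiplication by $c$ permutes the cosets of $H$ in
$\Fb^{\,*}$ in cycles of length $\ell$. Colour the cosets in each cycle with
the $\ell$ distinct colours $1,\dots,\ell$, and give each element of
$\Fb^{\,*}$ the colour of its coset. Then $s$ and $cs$ never have the same
colour, so
\begin{equation}\label{colour}
cs/t\notin H\qquad\text{whenever $s$ and $t$ have the same colour.}
\end{equation}

Let $\mathcal F$ be the set of monic irreducible polynomials of degree $4N$
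over $\F_q$. The proper subfields of $\F_{q^{4N}}$ together contain at most
$q+q^2+\dots+q^{2N}<2q^{2N}$ elements. Since $N\geq2$, we have
$q^{2N}-2\geq4N$, and therefore
$$|\mathcal F|>\frac{q^{2N}(q^{2N}-2)}{4N}\geq q^{2N}>(q+1)^N\geq\ell^N.$$

For each $F\in\mathcal F$ choose a factorization $F=f\bar f$ with
$f\in\F_{q^2}[x]$ monic of degree $2N$, and put $v_F=f/\bar f$. The roots of
$F$ have degree $4N>n$, so $v_F(a)$ is finite and nonzero for all $a\in A$.
The list of colours of $(v_F(a))_{a\in A}$ can take at most $\ell^N$ values.
Hence two distinct polynomials $F,G\in\mathcal F$ give the same list. Put
$$u=c\,v_F/v_G.$$
Then $u\bar u=1$. As $FG$ has no repeated root, $u$ has $4N$ zeros and $4N$
poles, all simple. Condition \eqref{good} holds on $A$ by \eqref{colour}, and
at infinity because $u(\infty)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{box} and Proposition \ref{curve} give a curve over $\F_q$ without
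points of degree smaller than $n$. By Lemma \ref{sizes}, its genus is
\[
(M-1)(4N-1)<4MN\leq4\cdot3qn\cdot\frac{6q^{n-1}}{n}=72q^n.\qedhere
\]
\end{proof}

\section{An example}

Let $q=2$ and $n=3$, and write $\F_4=\F_2(\omega)$. Then $\ell=M=3$, and we
may take $A=\{0,1,\omega\}$. Polynomials of smaller degree than those of Lemma
\ref{box} suffice here. Put
$$v_1=\frac{x^2+x+\omega}{x^2+x+\omega^2},\qquad
v_2=\frac{x^2+\omega x+1}{x^2+\omega^2x+1},\qquad u=\omega^2\,\frac{v_1}{v_2}.$$
These functions take the following values.
$$
\begin{array}{|c|cccc|}
\hline
a&0&1&\omega&\infty\\
\hline
v_1(a)&\omega^2&\omega^2&\omega&1\\
v_2(a)&1&\omega^2&\omega&1\\
u(a)&\omega&\omega^2&\omega^2&\omega^2\\
\hline
\end{array}
$$
Every entry of the last row has order $3$. By Proposition \ref{curve}, the
curve $z^3=u(x)$ descends to a curve of genus $6$ over $\F_2$ without points
of degree $1$ or $2$. The construction need not give the least possible genus:
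the table in \cite{Sp} contains such a curve of genus $3$.

\end{document}
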